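\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\X{\mathbb X}\def\E{\mathbb E}\def\M{\mathbb M}
\DeclareMathOperator{\leb}{Leb}\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{Cap}\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\conv}{conv}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}\newtheorem{prb}[theo]{Problem}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{Sharp criteria for nested Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger and Moreira found a sufficient condition for a Cantor set $\tilde K$ to contain a positive measure set of translates of a regular Cantor set $K$ of dimension $d$. We replace it by two necessary and sufficient conditions. The first applies to every $\tilde K$. Up to a typical $C^1$ change of coordinates, small portions of $K$ are nested in $\tilde K$ if and only if the gaps of $\tilde K$ have smaller Riesz $(1-d)$-capacity than its convex hull. The change of coordinates can in general be neither omitted nor made smoother. The second needs no change of coordinates and applies to every compact $K$. It determines exactly which sequences of gap lengths force nesting.
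\end{abstract}

\section*{Introduction}

Pesin sets, and sets of numbers obeying a fixed diophantine inequality, are nowhere dense and may have positive measure. Parameter selection for H\'enon-like maps leads one to fit a second Cantor set inside such a set. For compact sets $K,\tilde K\subset\R$, put
\[\X(K,\tilde K):=\{t\in\R:\ t+K\subset\tilde K\},\]
and say that $K$ is \emph{nested} in $\tilde K$ if this set has positive Lebesgue measure.

\begin{prb}[\cite{BM}]
For which pairs of Cantor sets is $K$ nested in $\tilde K$?
\end{prb}

Let $(l_n)_n$ be the lengths of the gaps of $\tilde K$. The main theorem of Berger and Moreira \cite[Theorem 2.1]{BM} assumes that $K$ is a regular Cantor set of dimension $d$ and that, for some $p<1-d$,
\begin{equation}\tag{$\mathcal C_p$}\sum_n l_n^p<\infty.\end{equation}
It bounds $\leb\X(K,\tilde K)$ from below. When $\leb\tilde K>0$, it implies that $\lambda K$ is nested in $\tilde K$ for all small $\lambda$. They show that the exponent $1-d$ is the right one for certain $\tilde K$, but that the condition is not necessary \cite[\S4]{BM}. The later works known to us \cite{GLW,Ko,SY} construct large sets avoiding copies of Cantor sets, and give no criterion for a prescribed $\tilde K$ or for prescribed gaps.

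Our criterion takes the positions of the gaps into account, through the Riesz capacity $\capa_p$ of the kernel $|x|^{-p}$.

\begin{defi}
Let $0<p<1$. A compact set $\tilde K$ with convex hull $I$ satisfies condition $(\mathcal R_p)$ if
\begin{equation}\tag{$\mathcal R_p$}\capa_p(I\setminus\tilde K)<\capa_p(I).\end{equation}
\end{defi}

With length in place of capacity, this would say that $\leb \tilde K>0$. Among Cantor sets of positive measure, $(\mathcal R_p)$ is weaker than $(\mathcal C_p)$; see Remark \ref{weaker}.

Here are four consequences of the main results. In all of them, $K$ is a $C^{1+\alpha}$-regular Cantor set of dimension $d$.

\begin{prop}\label{P1}
A Cantor set $\tilde K$ satisfies $(\mathcal R_{1-d})$ if and only if there is a $C^1$ diffeomorphism $h$ such that $\lambda h(K)$ is nested in $\tilde K$ for a positive measure set of $\lambda$. In that case $h$ can be taken arbitrarily $C^1$-close to the identity.
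\end{prop}

One would like to take $h=\mathrm{id}$. We prove that this is impossible in general, and that one cannot even take $h$ of class $C^{1+\alpha}$ (Theorem \ref{T3}). If only the lengths of the gaps are given, the answer involves no perturbation.

\begin{prop}\label{P2}
For a summable sequence $(l_n)_n$ of positive numbers, the following are equivalent:
\begin{enumerate}[(i)]
\item $\sum_n l_n^{1-d}<\infty$;
\item in every Cantor set of positive measure with gap lengths $(l_n)_n$, the set $\lambda K$ is nested for all small $\lambda$;
\item in every such Cantor set, some bi-Lipschitz image of $K$ is nested.
\end{enumerate}
\end{prop}

Let $\hat P(\tilde K)$ be the infimum of the $p$ for which some compact subset of $\tilde K$ of positive measure satisfies $(\mathcal C_p)$. Question 4.2 of \cite{BM} asks whether nesting forces $d+\hat P(\tilde K)\le1$, and \cite[\S4.3]{BM} gives a counterexample. It turns out that every counterexample is destroyed by almost every dilation.

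\begin{coro}\label{P3}
If $\lambda K$ is nested in $\tilde K$ for a positive measure set of $\lambda$, then $d+\hat P(\tilde K)\le 1$.
\end{coro}

For $\tau>2$, let $D_\tau$ be the set of $x$ such that $\inf_{a\in\Z,\,q\ge1}q^\tau|x-a/q|>0$. By \cite{BM}, almost every translate of $K$ lies in $D_\tau$ when $d<1-2/\tau$.

\begin{coro}\label{P4}
If $d\ge1-2/\tau$, then $t+\lambda K\not\subset D_\tau$ for almost every $(\lambda,t)$.
\end{coro}

The point here is the case of equality. The case $d>1-2/\tau$ also follows from Kaufman's Fourier estimate \cite{Kau2}.

Section \ref{S1} fixes the notations. Section \ref{S2} states the two main theorems and derives the results above. The theorems are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} shows that the class $C^1$ is optimal and records what is left open.

\section{Notations and definitions}\label{S1}

The letters $c,C$ denote positive constants which may change from line to line. We put $\hat f(\xi)=\int f(x)e^{-2\pi i\xi x}dx$ and
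\[\psi(x):=\max(0,1-|x|),\qquad \psi_j(x):=2^j\psi(2^jx),\]
so that $\hat\psi(\xi)=(\sin(\pi\xi)/\pi\xi)^2$.

\subsection{Compact sets of the line}

The \emph{gaps} of a nonempty compact set $K$ are the bounded components of its complement. A \emph{portion} of $K$ is a nonempty set $K\cap J$, where $J$ is an interval whose endpoints are not in $K$. There are countably many portions. If $(\gamma_i)_i$ are the gap lengths of $K$, then
\begin{equation}\label{phi}
\phi_K(l):=\leb(K+[0,l])=\leb K+l+\sum_i\min(\gamma_i,l).
\end{equation}
In particular, the open $\delta$-neighborhood $K^\delta$ satisfies
\begin{equation}\label{nbhd}
\leb(K^{A\delta})\le A\leb(K^\delta)\qquad(A\ge1).
\end{equation}

\begin{defi}
Let $0<d<1$. A compact set $K$ is \emph{Ahlfors $d$-regular} if it carries a probability $\mu$ with $cr^d\le\mu([y-r,y+r])\le Cr^d$ for all $y\in K$ and $0<r\le1$.
\end{defi}

Every $C^{1+\alpha}$-regular Cantor set of dimension $d$ is Ahlfors $d$-regular (see \cite[Chapter 4]{PT}, \cite[Chapter 5]{Fa}), and so are its bi-Lipschitz images. Such a set has positive Hausdorff measure $\mathcal H^d$, and $\phi_K(l)\le Cl^{1-d}$ for $l\le1$.

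\subsection{Capacity}

Let $0<d<1$ and $p=1-d$. The energy of a measure $\nu$ is
\[\mathcal E(\nu):=\iint|x-y|^{-p}d\nu(x)d\nu(y)=c_p\int|\hat\nu(\xi)|^2|\xi|^{-d}d\xi .\]
For a Borel set $E$, $\capa_p(E)$ is the supremum of $1/\mathcal E(\nu)$ over the probabilities with compact support in $E$. It is countably subadditive and homogeneous of degree $p$. For $I=[a,b]$ the supremum is attained by the density $\omega_I(x)=c\,((x-a)(b-x))^{-d/2}$, which belongs to $L^2(I)$. See \cite{La} for these facts.

We use the real Sobolev spaces $H^s$, with $\|f\|_{H^s}^2=\int|\hat f(\xi)|^2(1+|\xi|)^{2s}d\xi$. Recall that
\begin{equation}\label{gag}
\|f\|_{H^{d/2}}^2\asymp\|f\|_2^2+\iint\frac{|f(x)-f(y)|^2}{|x-y|^{1+d}}dx\,dy .
\end{equation}
If $\nu\in L^2(I)$, testing against a smooth cut-off of $e^{-2\pi i\xi x}$ gives $|\hat\nu(\xi)|\le C_I\|\nu\|_{H^{-d/2}}$ for $|\xi|\le1$. Hence $\mathcal E^{1/2}$ and $\|\cdot\|_{H^{-d/2}}$ are equivalent norms on $L^2(I)$, and the total mass is continuous for them.

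The next lemma is a form of the classical description of sets of uniqueness for Sobolev spaces; see \cite[\S11.3]{AH} and \cite{HM}.

\begin{lemm}\label{sob}
For a nonempty compact set $\tilde K$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\capa_p(I\setminus\tilde K)<\capa_p(I)$ for some compact interval $I$;
\item some nonzero $f\ge0$ in $H^{d/2}$ vanishes outside $\tilde K$;
\item $\tilde K$ satisfies $(\mathcal R_p)$.
\end{enumerate}
\end{lemm}

\begin{proof}
For a nondegenerate compact interval $I$, let $G=\operatorname{int}I\setminus\tilde K$, and let $\Gamma$ be the cone of nonnegative functions in $C_c^\infty(G)$. We claim that $\capa_p(G)=\capa_p(I)$ if and only if $\omega_I$ lies in the $H^{-d/2}$-closure of $\Gamma$. The ``if'' part follows from the equivalence of norms. Conversely, suppose that the capacities agree. Mollification does not increase energy, so there are probability densities $\nu_n\in\Gamma$ with $\mathcal E(\nu_n)\to\mathcal E(\omega_I)$. The parallelogram law and the minimality of $\omega_I$ give $\mathcal E(\nu_n-\omega_I)\le2\mathcal E(\nu_n)-2\mathcal E(\omega_I)\to0$.

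Assume (a). By the claim and the Hahn--Banach theorem, some $f_0\in H^{d/2}$ satisfies $\int f_0\omega_I>0$ and $f_0\le0$ a.e.\ on $G$. By \eqref{gag}, the function $f=\chi\max(f_0,0)$ satisfies (b) for a suitable $\chi\ge0$ in $C_c^\infty(\operatorname{int}I)$.

Assume (b), and let $I=\conv\tilde K$. Then $f$ annihilates $\Gamma$ but not $\omega_I$, which gives (c). Clearly (c) implies (a).
\end{proof}

\subsection{Almost every $C^1$ map}

Let $J$ be a compact interval. Following \cite{HSY}, a Borel property holds for \emph{almost every} $h\in C^1(J)$ if there is a random $u\in C^1(J)$, with compactly supported law, such that for \emph{every} $g\in C^1(J)$ the map $g+u$ almost surely has the property. Such a property holds on a dense set. The properties considered below are Borel, because $(\lambda,h)\mapsto\leb\X(\lambda h(K),\tilde K)$ is upper semicontinuous.

\section{Main results and their applications}\label{S2}

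\begin{theo}\label{T1}
Let $K$ be Ahlfors $d$-regular, $0<d<1$, and let $\tilde K$ be any nonempty compact set.
\begin{enumerate}[(1)]
\item Suppose that $\tilde K$ satisfies $(\mathcal R_{1-d})$. Then for almost every $h\in C^1(\conv K)$, the set $h(K')$ is nested in $\tilde K$ for every portion $K'$ of $K$ of small enough diameter. Moreover, for almost every $h$, the set $\lambda h(K)$ is nested in $\tilde K$ for a positive measure set of $\lambda>0$.
\item Suppose that $\tilde K$ does not satisfy $(\mathcal R_{1-d})$. Then for every continuous $g$ and almost every $\lambda\in\R$, no portion of $K$ has its image by $g+\lambda\,\mathrm{id}$ nested in $\tilde K$. In particular, for almost every $h\in C^1(\conv K)$, no portion of $K$ has its image by $h$ nested in $\tilde K$.
\end{enumerate}
\end{theo}

A quantitative form, parallel to the inequality of \cite[Theorem 2.1]{BM}, is given in Remark \ref{quant}.

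\begin{theo}\label{T2}
Let $(l_n)_n$ be a summable sequence of positive numbers and let $m>0$. Let $\mathcal K$ be the family of Cantor sets of measure $m$ whose gap lengths are exactly $(l_n)_n$.
\begin{enumerate}[(1)]
\item If $K$ is compact and $\sum_n\phi_K(l_n)<\infty$, then $\lim_{\lambda\to0}\leb\X(\lambda K,\tilde K)=m$ for every $\tilde K\in\mathcal K$.
\item If $K$ is compact and $\sum_n\phi_K(l_n)=\infty$, then there is $\tilde K\in\mathcal K$ such that $\leb\X(\lambda K,\tilde K)=0$ for $\lambda=1$ and for almost every $\lambda$.
\item Suppose that $\sum_nl_n^p=\infty$ for some $p>0$. Then a single $\tilde K\in\mathcal K$ has the following property: for every $d\in(0,1)$ with $\sum_nl_n^{1-d}=\infty$, no compact set $K$ with $\mathcal H^d(K)>0$ is nested in $\tilde K$.
\end{enumerate}
\end{theo}

Part (1) is obtained by the argument of \cite{BM}. The substance lies in the converses (2) and (3).

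\begin{rema}\label{weaker}
By Theorems \ref{T2}(1) and \ref{T1}(2), a Cantor set of positive measure satisfying $(\mathcal C_p)$ satisfies $(\mathcal R_p)$. The converse fails, even after passing to subsets: the set of Theorem \ref{T3} satisfies $(\mathcal R_{1/2})$, and none of its Cantor subsets of positive measure satisfies $(\mathcal C_{1/2})$.
\end{rema}

\begin{proof}[Proof of Proposition \ref{P1}]
If $(\mathcal R_{1-d})$ holds, Theorem \ref{T1}(1) gives a dense set of suitable maps $h$, and those near the identity are diffeomorphisms. If it fails, apply Theorem \ref{T1}(2) with $g=0$ to the Ahlfors $d$-regular set $h(K)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Theorem \ref{T2}(1) shows that (i) implies (ii). Clearly (ii) implies (iii). Theorem \ref{T2}(3) shows that (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{P3}]
By Theorem \ref{T1}(2), there is $f$ as in Lemma \ref{sob}(b). Let $f_j$ be obtained by averaging $f$ over the dyadic intervals of length $2^{-j}$. By \eqref{gag}, $\|f_{j+1}-f_j\|_2^2\le C2^{-jd}$. Call a dyadic interval of length $2^{-j-1}$ \emph{bad} if $|f_{j+1}-f_j|>j^{-2}$ on it. There are at most $Cj^42^{j(1-d)}$ of these.

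Since $f_j\to f$ a.e., there are $c>0$ and a set $T$ of positive measure on which $f_j\ge c$ for all $j\ge j_0$. Fix a large $i\ge j_0$. Take the finite union of the closed dyadic intervals of length $2^{-i}$ on which $f$ has mean at least $c$. Remove from it the open concentric doubles of the bad intervals of length less than $2^{-i}$, and call the resulting compact set $\hat K$.

For $i$ large, the removed length is less than $\leb T$, so $\leb\hat K>0$. By the count above and the subadditivity of $l\mapsto l^p$, the set $\hat K$ satisfies $(\mathcal C_p)$ for all $p\in(1-d,1)$. Every point of $\hat K$ lies in arbitrarily short intervals on which $f$ has mean at least $c-\sum_{j\ge i}j^{-2}>0$. Hence $\hat K\subset\tilde K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{P4}]
The set $D_\tau$ is the union, over the integers $b\ge4$, of the compact sets
\[\tilde K_b=\{x\in[-b,b]:\ |x-a/q|\ge q^{-\tau}/b\ \text{ for all }a\in\Z,\ q\ge1\}.\]
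If $t+\lambda K\subset D_\tau$, then by Baire's theorem $t+\lambda K'\subset\tilde K_b$ for some $b$ and some portion $K'$. By Theorem \ref{T1}(2), it suffices to show that no $\tilde K_b$ satisfies $(\mathcal R_{1-d})$.

The rationals of $[-b,b]$ with denominator at most $Q$ are $Q^{-2}$-separated, and their number is comparable to $Q^2$. Let $\nu_Q$ be the uniform probability density on their $Q^{-\tau}/b$-neighborhood. It vanishes on $\tilde K_b$. With $p=1-d\le2/\tau$,
\[\mathcal E(\nu_Q)\le CQ^{-2}\Big(Q^{\tau p}+\sum_{1\le i\le CQ^2}(iQ^{-2})^{-p}\Big)\le C.\]
Farey fractions equidistribute, so $\nu_Q$ converges weakly in $H^{-d/2}$ to the uniform density on $[-b,b]$. Thus every $f\in H^{d/2}$ vanishing outside $\tilde K_b$ has integral zero, and Lemma \ref{sob} concludes.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{Necessity of the condition}

We prove part (2) by averaging over $\lambda$, as in Kaufman's proof of Marstrand's projection theorem \cite{Kau}. Suppose that the conclusion fails for some $g$. Then for some portion $K'$ and some $R>0$, the compact set
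\[S=\{(\lambda,t):\ |\lambda|\le R,\ \ t+g(y)+\lambda y\in\tilde K\ \text{ for all }y\in K'\}\]
has positive area. Let $S_\lambda$ denote its fibers, and let $\mu$ be a probability on $K'$ with $\mu([y-r,y+r])\le Cr^d$. The function
\[f(x):=\iint 1_{S_\lambda}(x-g(y)-\lambda y)\,d\mu(y)\,d\lambda\]
is nonnegative, has positive integral, and vanishes outside $\tilde K$. We have
\[\hat f(\xi)=\int_{-R}^R\widehat{1_{S_\lambda}}(\xi)\,v(\lambda,\xi)\,d\lambda,\qquad v(\lambda,\xi):=\int e^{-2\pi i\xi(g(y)+\lambda y)}d\mu(y).\]
Expanding the square,
\[\int_{-R}^R|v|^2d\lambda\le C\int|v|^2e^{-\pi\lambda^2}d\lambda\le C\iint e^{-\pi\xi^2(y-y')^2}d\mu(y)d\mu(y')\le C(1+|\xi|)^{-d}.\]
By Cauchy--Schwarz and Plancherel, $\|f\|^2_{H^{d/2}}\le C\int\leb S_\lambda\,d\lambda<\infty$. So $(\mathcal R_{1-d})$ holds by Lemma \ref{sob}, a contradiction. For the last assertion of (2), take $u=\lambda\,\mathrm{id}$ with $\lambda$ uniform in $[0,1]$.\qed

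\subsection{A random change of coordinates}

We may assume that $K\subset[0,1]$. For $j\ge0$, cut $K$ along its gaps of length greater than $2^{-j}$, and let $\mathcal I_j$ be the set of pieces. Thus $\mathcal I_0=\{K\}$. We have
\begin{equation}\label{tree}
\#\mathcal I_j\le C2^{jd},\qquad\diam I\le C2^{-j}\quad(I\in\mathcal I_j).
\end{equation}
Indeed, each piece has $\mu$-measure at least $c2^{-jd}$. A piece of diameter $D\ge2^{-j}$ contains at least $cD2^j$ disjoint balls of $K$ of radius $2^{-j}$. So $cD2^j2^{-jd}\le CD^d$, which bounds $D2^j$ because $d<1$.

We regard the disjoint union of the $\mathcal I_j$ as a tree, each level being ordered from left to right. The parent of $I$ is $I^+$. We write $I\preceq J$ if $J$ is $I$ or an ancestor of $I$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $I\in\mathcal I_j$, put $\chi_I(x)=\chi(2^j\dist(x,\conv I))$. On $K$, this is the indicator function of $I$. If $\chi_I'(x)\ne0$, then $2^{-j-2}<\dist(x,K)<2^{-j-1}$ and the point of $K$ nearest to $x$ is in $I$. So at each $x$, at most one of the derivatives $\chi_I'$ is nonzero.

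Given $1\ge\epsilon_1\ge\epsilon_2\ge\dots>0$, take independent random variables $\eta_I$, uniform in $[-\epsilon_j2^{-j},\epsilon_j2^{-j}]$ for $I\in\mathcal I_j$, $j\ge1$. Put
\[u:=\sum_{j\ge1}\sum_{I\in\mathcal I_j}\eta_I\chi_I.\]
Then $|u|\le1$ and $\lip u\le C\epsilon_1$. If $\epsilon_j\to0$, the series converges in $C^1$ uniformly in $(\eta_I)_I$, so the law of $u$ has compact support in $C^1$.

Let $g$ be Lipschitz and $h=g+u$. Choose a point $y_I$ in each piece $I$, and put
\[X_I:=t+g(y_I)+\sum_{J\succeq I}\eta_J,\]
with $\eta_J=0$ at the root. By \eqref{tree}, there is $\Lambda$, depending only on $K$ and $\lip g$, such that
\begin{equation}\label{close}
|t+h(y)-X_I|\le\Lambda2^{-j},\quad|X_{I'}-X_I|\le\Lambda2^{-j}\qquad(y\in I\in\mathcal I_j,\ I'\preceq I).
\end{equation}
Let $\M$ be the product of Lebesgue measure in $t$ with the law of $(\eta_I)_I$. Each $X_I$ sends $\M$ to Lebesgue measure.

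\subsection{The hitting estimate}

The following proposition replaces the union bound of \cite{BM}.

\begin{prop}\label{hit}
Let $U\subset\R$ be a Borel set of finite measure, let $n\ge1$, and let $A$ be the event that $X_I\in U$ for some $I\in\mathcal I_n$. There is $\nu\ge0$ in $L^1\cap L^2$, vanishing outside $U$, such that
\[\int\nu=\M(A),\qquad\|\nu\|^2_{H^{-d/2}}\le C\epsilon_n^{-2}\,\M(A).\]
The constant depends only on $K$ and $\lip g$.
\end{prop}

Bounding hitting probabilities on a tree by a capacity goes back to Lyons \cite{Ly}. We use the leftmost hit, as in \cite{BPP}. Related bounds for projections of random Cantor sets are in \cite{PS,CDD}, and \cite[Lemma 4.2]{LCZ} treats random displacements which are larger than the pieces. Here the displacements are much smaller than the distances between pieces, so the leftmost hit does not directly control the Riesz kernel. Steps 2 and 3 deal with this.

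\begin{proof}
Cut the tree at level $n$ and put $a=\M(A)<\infty$. Let $A_I$ be the event that $A$ occurs and that the leftmost leaf $L$ with $X_L\in U$ satisfies $L\preceq I$. In Steps 1 and 2, norms and conditional expectations refer to $\M$, which is $\sigma$-finite on all the $\sigma$-algebras used. Unspecified sums over $I$ run over the vertices other than the root.

\medskip\noindent\emph{Step 1: $A_I$ depends little on $\eta_I$.}
Let $\mathcal F_I$ be generated by $t$ and the $\eta_J$ with $J\succeq I$. Put
\[\theta_I=\E[1_{A_I}|\mathcal F_I],\qquad\bar\theta_I=\E[1_{A_I}|\mathcal F_{I^+}].\]
We have $\|\theta_I-\bar\theta_I\|^2=\|\theta_I\|^2-\|\bar\theta_I\|^2$, and $\theta_J=\sum_{I^+=J}\bar\theta_I$ when $J$ is not a leaf. Summing over the tree,
\[\sum_I\|\theta_I-\bar\theta_I\|^2\le\sum_{L\in\mathcal I_n}\|\theta_L\|^2+2\sum_{I<I'\text{ siblings}}\langle\bar\theta_I,\bar\theta_{I'}\rangle.\]
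The first sum on the right is at most $a$, as $0\le\theta_L\le1$. If $I<I'$ are siblings, $A_I$ does not depend on the $\eta_J$ with $J\preceq I'$. Integrating out these variables gives
\[\sum_{L'\in\mathcal I_n,\ L'\preceq I'}\langle1_{A_I},\theta_{L'}\rangle=\langle1_{A_I},\bar\theta_{I'}\rangle=\langle\bar\theta_I,\bar\theta_{I'}\rangle.\]
So the second sum equals $\sum_{L<L'}\langle1_{A_L},\theta_{L'}\rangle$, taken over pairs of leaves. The $A_L$ are disjoint, so this is at most $\sum_{L'}\int\theta_{L'}\,d\M=a$. Hence
\begin{equation}\label{step1}\sum_I\|\theta_I-\bar\theta_I\|^2\le3a.\end{equation}

\noindent\emph{Step 2: smoothness of the law of $X_I$ on $A_I$.}
Put
\[B_I=\E[1_{A_I}|X_I],\qquad\bar B_I=\E[1_{A_I}|X_{I^+}],\qquad Z_I=\E[1_{A_I}|X_{I^+},X_I].\]
The difference $X_I-X_{I^+}-\eta_I$ is constant, and $\eta_I$ is independent of $\mathcal F_{I^+}$. Therefore conditioning on $(X_{I^+},X_I)$ sends $\theta_I$ to $Z_I$ and $\bar\theta_I$ to $\bar B_I$. By \eqref{step1}, $\sum_I\|Z_I-\bar B_I\|^2\le3a$.

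Both $B_I$ and $\bar B_I$ are orthogonal projections of $Z_I$, so
\[\|Z_I-B_I\|^2=\|Z_I-\bar B_I\|^2+\|\bar B_I\|^2-\|B_I\|^2.\]
The functions $\bar B_I$ with $I^+=J$ are nonnegative and add up to $B_J$. Thus $\sum_{I^+=J}\|\bar B_I\|^2\le\|B_J\|^2$, and by telescoping $\sum_I(\|\bar B_I\|^2-\|B_I\|^2)\le\|B_{\rm root}\|^2\le a$. It follows that
\[\sum_I\|Z_I-B_I\|^2\le4a,\qquad\sum_I\|B_I-\bar B_I\|^2\le14a.\]

Write $B_I=\beta_I(X_I)$. Then $0\le\beta_I\le1$, and $\beta_I$ is the density of the image of $\M|_{A_I}$ by $X_I$. For $I\in\mathcal I_j$, as $\bar B_I$ is a function of $X_{I^+}$, Plancherel's formula gives
\[\|B_I-\bar B_I\|^2\ge\big\|B_I-\E[B_I|X_{I^+}]\big\|^2=\int|\hat\beta_I(\xi)|^2\Big(1-\frac{\sin^2(2\pi\epsilon_j2^{-j}\xi)}{(2\pi\epsilon_j2^{-j}\xi)^2}\Big)d\xi.\]
The bracket is at least $c\,\epsilon_n^2\min(1,2^{-j}|\xi|)^2$. Put $\nu_j=\sum_{I\in\mathcal I_j}\beta_I$. By Cauchy--Schwarz and \eqref{tree},
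\begin{equation}\label{step2}
\sum_{j=1}^n2^{-jd}\int|\hat\nu_j(\xi)|^2\min(1,2^{-j}|\xi|)^2d\xi\le C\epsilon_n^{-2}a .
\end{equation}

\noindent\emph{Step 3: the energy of $\nu:=\nu_n$.}
This function vanishes a.e.\ outside $U$ and has integral $a$. By Cauchy--Schwarz again, $\|\nu\|_2^2\le C2^{nd}a$. Put $e_j=2^{-jd/2}\|\nu*\psi_j\|_2$. Since $\sum_{j\ge0}2^{-jd}\hat\psi(2^{-j}\xi)^2\ge c(1+|\xi|)^{-d}$, it suffices to prove that $\sum_{j\ge0}e_j^2\le C\epsilon_n^{-2}a$.

By \eqref{close}, $\nu_j$ is obtained from $\nu$ by moving mass a distance at most $\Lambda2^{-j}$. As $\nu_0\le1$, this gives $\nu*\psi\le C$, and so $e_0^2\le Ca$.

Fix $k$ with $14\Lambda2^{-k}\le1-2^{-d/4}$. Let $1\le j\le n-k$ and $D_j=\psi_j-\psi_{j-1}$. This function is $2\cdot4^j$-Lipschitz and supported in $[-2^{1-j},2^{1-j}]$. Hence
\[|(\nu-\nu_{j+k})*D_j(x)|\le2\Lambda2^{j-k}\int_{|x'-x|\le3\cdot2^{-j}}\nu(x')dx'\le2\Lambda2^{-k}\sum_{|i|\le3}\nu*\psi_j(x+i2^{-j}).\]
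Now take $L^2$ norms in the identity
\[\nu*\psi_j=\nu*\psi_{j-1}+\nu_{j+k}*D_j+(\nu-\nu_{j+k})*D_j.\]
The last term is absorbed in the left side, and we get
\[e_j\le2^{-d/4}e_{j-1}+2\cdot2^{-jd/2}\|\nu_{j+k}*D_j\|_2 .\]
Since $|\hat D_j(\xi)|\le C2^k\min(1,2^{-j-k}|\xi|)$, the squares of the last terms add up to at most $C\epsilon_n^{-2}a$, by \eqref{step2}. As $2^{-d/4}<1$, we obtain $\sum_{j\le n-k}e_j^2\le C\epsilon_n^{-2}a$. Finally, $\sum_{j>n-k}e_j^2\le C2^{-nd}\|\nu\|_2^2\le Ca$.
\end{proof}

\begin{rema}\label{quant}
Let $\conv\tilde K=[0,1]$ and $U=[0,1]\setminus\tilde K$. Take $g=\mathrm{id}$ and $\epsilon_j=\epsilon$ for all $j$, so that $\lip(h-\mathrm{id})\le C\epsilon$. Proposition \ref{hit} gives $\M(A)\le C\epsilon^{-2}\capa_{1-d}(U)$ for every $n$. As $U$ is open, \eqref{close} and Fatou's lemma yield
\[\E\leb\X(h(K),\tilde K)\ge\diam\tilde K-(1+C\epsilon)\diam K-C\epsilon^{-2}\capa_{1-d}(U),\]
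with $C$ depending only on $K$. This has the shape of the inequality of \cite[Theorem 2.1]{BM}. The sum over the gaps is replaced by the capacity of their union, which is at most $C\sum_nl_n^{1-d}$.
\end{rema}

\subsection{Sufficiency of the condition}

Let $F\in H^{d/2}$ be continuous and $s>0$. Apply Proposition \ref{hit} to $U=\{F>s\}$. From $s\M(A)\le\int F\nu$ we get $\M(A)\le C\epsilon_n^{-2}s^{-2}\|F\|^2_{H^{d/2}}$. For $0<\lambda\le1$ we have $\lambda\|F(\lambda\,\cdot)\|_{H^{d/2}}^2\le\|F\|^2_{H^{d/2}}$. So
\begin{equation}\label{max}
\lambda\,\M\Big\{\max_{I\in\mathcal I_n}F(\lambda X_I)>s\Big\}\le C\epsilon_n^{-2}s^{-2}\|F\|^2_{H^{d/2}}.
\end{equation}

Assume $(\mathcal R_{1-d})$ and take $f$ as in Lemma \ref{sob}(b). Choose $j_i\to\infty$ so that $f_i=f*\psi_{j_i}$ satisfies $\|f-f_i\|_{H^{d/2}}\le8^{-i}$. The $f_i$ are Lipschitz and converge to $f$ a.e. For each $x\notin\tilde K$, we have $f_i(x)=0$ when $i$ is large.

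Put $F_i=f_i-f_{i+1}$. Choose $0=n_0<n_1<\cdots$ with $2^{-n_i}\lip F_i\le4^{-i}$, and set $\epsilon_j=1/i$ for $n_{i-1}<j\le n_i$. This defines a random $u\in C^1$ whose law does not depend on $g$.

Fix $g\in C^1$, let $h=g+u$, and put
\[E_i(\lambda)=\{t:\ F_i(t+\lambda h(y))>2^{1-i}\text{ for some }y\in K\}.\]
Suppose that $2^i\ge\Lambda$ and $0<\lambda\le1$. If $\lambda t\in E_i(\lambda)$, then by \eqref{close} we have $F_i(\lambda X_I)>2^{-i}$ for some $I\in\mathcal I_{n_i}$. By \eqref{max}, $\E\leb E_i(\lambda)\le Ci^24^i64^{-i}$. Thus the set $E^*_i(\lambda)=\bigcup_{i'\ge i}E_{i'}(\lambda)$ satisfies
\begin{equation}\label{tail}\E\leb E_i^*(\lambda)\le C2^{-i},\end{equation}
uniformly in $\lambda\in(0,1]$.

There are $c_0>0$ and a set $T$ of positive measure such that $\inf_Tf_i\ge2c_0$ for all large $i$. For such an $i$, choose $\delta_i>0$ so that $f_i\ge c_0$ on $T^{\delta_i}$. Let $x=t+\lambda h(y)\in T^{\delta_i}$, with $y\in K$ and $t\notin E_i^*(\lambda)$. Then $f_{i'}(x)\ge c_0-2^{2-i}$ for all $i'\ge i$. So for large $i$ and all $y\in K$,
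\begin{equation}\label{in}
t+\lambda h(y)\in T^{\delta_i}\ \text{ and }\ t\notin E_i^*(\lambda)\quad\Longrightarrow\quad t+\lambda h(y)\in\tilde K.
\end{equation}

By \eqref{tail}, almost surely $\leb E_i^*(1)<\leb T$ for some large $i$. Let $K'$ be a portion with $\diam h(K')<\delta_i$, and let $y_0\in K'$. By \eqref{in}, $\X(h(K'),\tilde K)$ contains $(T-h(y_0))\setminus E_i^*(1)$, which has positive measure. This is the first assertion of (1).

Next let $0<\lambda<\lambda_i:=\min(1,\delta_i/(\|g\|_\infty+1))$. By \eqref{in}, $\X(\lambda h(K),\tilde K)$ contains $T\setminus E_i^*(\lambda)$. By \eqref{tail}, $\lambda h(K)$ fails to be nested with probability at most $C2^{-i}/\leb T$. By Fubini's theorem, the same bound holds for the probability that it fails for almost every $\lambda\in(0,\lambda_i)$. Letting $i\to\infty$ proves the second assertion.\qed

\section{Proof of Theorem \ref{T2}}\label{S4}

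\subsection{The convergent case}

A gap of length $l$ meets $t+\lambda K$ for a set of $t$ of measure $\phi_{\lambda K}(l)$. So, as in \cite[\S3]{BM},
\[m\ge\leb\X(\lambda K,\tilde K)\ge\diam\tilde K-|\lambda|\diam K-\sum_n\phi_{\lambda K}(l_n).\]
By \eqref{phi}, $\phi_{\lambda K}(l)$ decreases to $l$ as $|\lambda|$ decreases to $0$. Dominated convergence gives (1).\qed

\subsection{Placing the gaps}

After rescaling, $m+\sum_nl_n=1$. The lengths in $(2^{-k-1},2^{-k}]$ form \emph{generation} $k$. Let $N_k$ be their number and $M_k=N_0+\dots+N_k$. Then $N_k\le2^{k+1}$ and $\sum_kM_k2^{-k}\le4$.

\begin{lemm}\label{place}
For $k$ in an infinite set of integers, let $x_{k,1},\dots,x_{k,q_k}$ be random points of $\R/\Z$, where $1\le q_k\le N_k$. Assume that each point is uniformly distributed, and that the families for different $k$ are independent. Let $\nu_k$ be the $1$-periodization of $q_k^{-1}\sum_i\psi_{k+2}(\cdot-x_{k,i})$. There is a random perfect set $\tilde K$, with convex hull $[0,1]$ and gap lengths exactly $(l_n)_n$, such that almost surely $\int_{\tilde K}\nu_k\to0$.
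\end{lemm}

\begin{proof}
We place open intervals of the given lengths, with disjoint closures contained in $(0,1)$. Their complement in $[0,1]$ is then perfect. Choose $k_0$ with $M_k2^{-k}<m$ for all $k\ge k_0$, and place the generations $k<k_0$ in any fixed way.

Let $k\ge k_0$, and suppose that points $x_{k,i}\in[0,1)$ are given. Discard those within $2^{1-k}$ of $0$, of $1$, or of an endpoint of an earlier gap. The discarded proportion $b_k$ has expectation at most $8M_k2^{-k}$. This is summable, so $b_k\to0$ almost surely.

If a retained point lies in an earlier gap, so does the support of its tent function. Let $W$ be the union of the supports of the tent functions of the other retained points. Each support has length $2^{-k-1}$. We sweep $W$ from left to right, with $\eta=8^{-k-1}$. Let $a$ be the infimum of the part of $W$ lying strictly to the right of the closures of the generation $k$ gaps already placed. Place the next gap with left endpoint $a+\eta$, and repeat until that part of $W$ is empty.

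Each step passes the right end of a new support, so at most $q_k$ gaps are used. The closure of each new gap lies at distance less than $2^{1-k}$ from a retained point outside the earlier gaps. So it lies in $(0,1)$ and avoids their closures. The part of $W$ left uncovered has measure at most $q_k\eta$, and $\nu_k\le2^{k+2}$. Hence $\int_{\tilde K}\nu_k\le b_k+2^{-k}$.

Place the unused gaps of generation $k$ (all of them, if no points are given) one at a time, each in the middle of the leftmost longest remaining interval. That interval has length at least $m/M_k>2^{-k}$, so the gap fits.
\end{proof}

Let $K$ be compact, $T=\X(K,\tilde K)$, and let $\mu$ be any probability on $K$. Then $\diam T\le1$, and since $T+y\subset\tilde K$ for $y\in K$,
\begin{equation}\label{star}
\int_T\int\nu_k(t+y)\,d\mu(y)\,dt\le\int_{\tilde K}\nu_k.
\end{equation}
The conclusions of (2) and of (3) each prevent $\tilde K$ from containing an interval. So the perfect sets obtained below are Cantor sets, and belong to $\mathcal K$.

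\subsection{The divergent case for a given compact set}

This part extends the random example of \cite[\S4.4]{BM}. Apply Lemma \ref{place} with $q_k=N_k$ independent points whenever $N_k\ge1$.

Fix $\lambda\ne0$. We show that almost surely $T=\X(\lambda K,\tilde K)$ is null. We may assume that $\diam\lambda K<1$. Let $\mu_k$ be the uniform probability on a maximal $2^{-k}$-separated subset of $\lambda K$, and let $r_k$ be the cardinality of this subset. Then $\phi_{\lambda K}(2^{-k})\le3r_k2^{-k}$. By \eqref{phi}, $\phi_{\lambda K}\ge\min(1,|\lambda|)\phi_K$. So the numbers $a_k=N_kr_k2^{-k}$ have infinite sum.

For each $t$, the quantity $g_k(t)=\int\nu_k(t+y)d\mu_k(y)$ is the mean of $N_k$ independent variables with expectation $1$ and values in $[0,2^{k+3}/r_k]$. Its variance is therefore at most $8/a_k$. Hence
\[\bar g_n:=\sum_{k\le n}a_kg_k\Big/\sum_{k\le n}a_k\qquad\text{satisfies}\qquad\E\int_0^1|\bar g_n-1|^2\le8\Big/\sum_{k\le n}a_k\longrightarrow0.\]
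Along a subsequence, almost surely $\bar g_n\to1$ in $L^2(\R/\Z)$, and so $\int_T\bar g_n\to\leb T$. But $\int_Tg_k\to0$ by \eqref{star}. Thus $\leb T=0$. The law of $\tilde K$ does not depend on $\lambda$, so Fubini's theorem gives (2).\qed

\subsection{One Cantor set for all $K$}

Independent points have exponential sums which are too large by the square root of a logarithm. We use the Bose--Chowla sets instead. Arithmetic sets were used in a similar spirit in \cite{SY}, to treat many Cantor sets at once.

\begin{theo}[Katz \cite{Ka}]
Let $q$ be prime, $n\ge2$, and $\mathbb F_{q^n}=\mathbb F_q(\theta)$. For every nontrivial character $\chi$ of $\mathbb F_{q^n}^*$, we have $|\sum_{a\in\mathbb F_q}\chi(\theta+a)|\le(n-1)\sqrt q$.
\end{theo}

Identify $\mathbb F_{q^n}^*$ with the subgroup of order $q^n-1$ of $\R/\Z$. Then $\theta+\mathbb F_q$ becomes a set $Y(q,n)$ of $q$ points such that
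\begin{equation}\label{katz}
\Big|\sum_{x\in Y(q,n)}e^{-2\pi i\xi x}\Big|\le n\sqrt q\qquad(\xi\in\Z,\ 0<|\xi|<q^n-1).
\end{equation}

Whenever $N_k\ge2$, choose a prime $q_k\in(N_k/2,N_k]$, and let $n_k\ge2$ be minimal with $q_k^{n_k}>4^k$. Apply Lemma \ref{place} to independent uniform translates of the sets $Y(q_k,n_k)$. Fix an outcome for which $\int_{\tilde K}\nu_k\to0$.

Let $p=1-d$ satisfy $\sum_nl_n^p=\infty$. Then $\sum_kN_k2^{-kp}$ diverges, and it still diverges when restricted to $S=\{k\ge1:N_k\ge2^{kp/2}\}$. The integers $n_k$ are bounded on $S$. So for $k\in S$, the Fourier coefficients of $\nu_k$ satisfy
\[|\hat\nu_k(\xi)|\le CN_k^{-1/2}\min(1,2^k/|\xi|)\qquad(\xi\in\Z\setminus\{0\}).\]
For $|\xi|<4^k$, this follows from \eqref{katz}. For $|\xi|\ge4^k$, it follows from $\hat\psi_{k+2}(\xi)\le C(2^k/|\xi|)^2$ and $N_k\le2^{k+1}$.

Suppose that $\mathcal H^d(K)>0$ and that $T=\X(K,\tilde K)$ has positive measure. By Frostman's lemma, $K$ carries a probability $\mu$ with $\mu([y-r,y+r])\le Cr^d$. The periodization of $\mu*\psi_{j+2}$ has mean $1$ and is bounded by $C2^{jp}$. So Parseval's formula gives $\sum_{|\xi|<2^{j+1}}|\hat\mu(\xi)|^2\le C2^{jp}$. Put $v_j^2=\sum_{2^j\le|\xi|<2^{j+1}}|\widehat{1_T}(\xi)|^2$, so that $\sum_jv_j^2\le1$.

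Expand the left side of \eqref{star} in Fourier series. The term $\xi=0$ equals $\leb T$. So for large $k\in S$,
\[\tfrac12\leb T\le\sum_{\xi\ne0}|\hat\nu_k(\xi)\hat\mu(\xi)\widehat{1_T}(\xi)|\le CN_k^{-1/2}\sum_{j\ge0}2^{jp/2}\min(1,2^{k-j})v_j.\]
It follows that $(N_k2^{-kp})^{1/2}\le C\sum_j2^{-|j-k|p/2}v_j$. The right side is square summable in $k$. This contradicts the divergence of $\sum_{k\in S}N_k2^{-kp}$, and proves (3).\qed

\section{Discussion on the optimality of Theorem \ref{T1}}\label{S5}

In part (2), ``almost every $\lambda$'' cannot be replaced by ``every $\lambda\neq0$'', even for $g=0$. Indeed, the nested pairs of \cite[\S4.3]{BM} have $d+\hat P(\tilde K)>1$, so they violate $(\mathcal R_{1-d})$ by the proof of Corollary \ref{P3}. We now turn to part (1).

\subsection{The change of coordinates cannot be smoother than $C^1$}

Let $K_*$ be the attractor of the maps $x/4$ and $(x+3)/4$. It is a regular Cantor set of dimension $1/2$.

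\begin{theo}\label{T3}
Let $\varpi$ be a positive nondecreasing function with $\varpi(0^+)=0$. There is a Cantor set $\tilde K$ satisfying $(\mathcal R_{1/2})$ with the following property. If $h$ is a $C^1$ diffeomorphism of $[0,1]$ onto an interval and $|h'(x)-h'(y)|=O(\varpi(|x-y|))$, then $h(K_*)$ is not nested in $\tilde K$.
\end{theo}

With $\varpi(r)=1/\log(e/r)$, this excludes all $C^{1+\alpha}$ images of $K_*$, for all $\alpha>0$, together with their dilates and portions.

The proof rests on a logarithmic gap between capacity and average length. Let $K_n$ be the $n$-th stage of the construction of $K_*$, made of $2^n$ intervals of length $4^{-n}$.

\begin{theo}[Bateman--Volberg \cite{BV}]\label{BVt}
The mean length of the orthogonal projections of $K_n\times K_n$ is at least $c\,(\log n)/n$.
\end{theo}

Put $\Sigma_n=4^{-n}\Z\cap[\frac14,8]$. Let $P(n,s)$ be the open $4^{-n}$-neighborhood of $sK_*$.

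\begin{lemm}\label{gap}
Let $n\ge2$. For $s\in\Sigma_n$, we have $\capa_{1/2}P(n,s)\le C/n$. For $1\le|\lambda|\le8$,
\[4^{-n}\sum_{s\in\Sigma_n}\leb(P(n,s)-\lambda K_*)\ge c\,(\log n)/n .\]
\end{lemm}

\begin{proof}
For $j\le n$, the set $P(n,s)$ is covered by $2^j$ intervals of length $10\cdot4^{-j}$. So for any probability $\nu$ on it, the set $\{|x-y|\le10\cdot4^{-j}\}$ has $\nu\times\nu$-measure at least $2^{-j}$. Multiplying by $2^j$ and summing gives $\mathcal E(\nu)\ge cn$.

Put $L_n(r)=\leb(K_n+rK_n)$. By Theorem \ref{BVt} and symmetry, $\int_0^1L_n\ge c(\log n)/n$. As in \cite[\S1.3]{MU}, self-similarity disposes of the small slopes. Indeed $L_n(r/4)\le\frac12L_{n-1}(r)$. Also $L_{n-1}(r)\le4L_n(r)$, since four translates of $K_n+rK_n$ cover $K_{n-1}+rK_{n-1}$. So $\int_0^{1/4}L_n\le\frac12\int_0^1L_n$, and $\int_{1/4}^1L_n\ge c(\log n)/n$.

Finally, $-K_*$ is a translate of $K_*$. So \eqref{nbhd} gives $\leb(P(n,s)-\lambda K_*)\ge cL_n(r)$ whenever $r\in[\frac14,1]$ and $s$ is within $4^{-n}$ of $r|\lambda|$. Integrating in $r$ concludes.
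\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Construction.} Take an infinite set $\mathcal N$ of integers $n\ge2$ with $\sum_{n\in\mathcal N}1/\log n$ small. List the pairs $(n,s)$ with $n\in\mathcal N$ and $s\in\Sigma_n$ as $(n_k,s_k)_{k\ge1}$. Put $w_k=4^{-n_k}n_k/\log n_k$ and $q_0=1$. Choose inductively a power $\rho_k<1/10$ of $1/4$ and a prime $q_k$ such that
\[\tfrac12w_k\le q_k\rho_k^{1/2}\le w_k,\qquad q_k>q_{k-1}^{14},\qquad\delta_k:=\rho_k4^{-n_k}\ge q_k^{-3},\qquad\varpi(\rho_k^{1/2})\le4^{-n_k}.\]
This is possible by taking $\rho_k$ small enough. Put $P_k=\rho_kP(n_k,s_k)$. Let $Y_k\subset\R$ be the periodic lift of $Y(q_k,8)$, and let $G=\bigcup_k(Y_k+P_k)$. By Lemma \ref{gap} and subadditivity,
\[\capa_{1/2}(G\cap[0,1])\le C\sum_k\frac{q_k\rho_k^{1/2}}{n_k}\le C\sum_{n\in\mathcal N}\frac1{\log n}<\capa_{1/2}([0,1]).\]
Let $\tilde K$ be the support of the restriction of Lebesgue measure to $[0,1]\setminus G$. It is perfect, and it satisfies $(\mathcal R_{1/2})$ by Lemma \ref{sob}. The property to be proved will show that it contains no interval.

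\medskip\noindent\emph{A necessary condition.} We claim that every compact set $K$ nested in $\tilde K$ satisfies
\begin{equation}\label{nec}\sum_kq_k\leb(P_k-K)<\infty.\end{equation}
Put $T=\X(K,\tilde K)$, $W=P_k-K$ and $q=q_k$. The set $T$ is disjoint from $Y_k+W$. Let $\sigma(\xi)$ be the sum in \eqref{katz} for $Y(q,8)$. Parseval's formula gives
\[q\leb W\leb T\le\sum_{\xi\in\Z\setminus\{0\}}|\sigma(\xi)\widehat{1_W}(\xi)\widehat{1_T}(\xi)|.\]
We apply Cauchy--Schwarz on three ranges.
\begin{itemize}
\item By \eqref{katz}, the range $|\xi|\le q^{1/2}$ contributes at most $Cq^{3/4}\leb W$.
\item The components of $W$ have length at least $\delta_k$, so $|\widehat{1_W}(\xi)|\le q^3\leb W/|\xi|$. Thus the range $|\xi|>q^7$ contributes at most $Cq^{1/2}\leb W$.
\item As $\diam W<2$, we have $\sum_\xi|\widehat{1_W}(\xi)|^2\le2\leb W$. By \eqref{katz}, the remaining range contributes at most $C(q\leb W)^{1/2}v_k$, where $v_k^2=\sum_{q^{1/2}<|\xi|\le q^7}|\widehat{1_T}(\xi)|^2$.
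\end{itemize}
So $q\leb W\le Cv_k^2$ for large $k$, with $C$ depending on $\leb T$. The ranges defining the $v_k$ are disjoint, and \eqref{nec} follows.

\medskip\noindent\emph{Failure of \eqref{nec} for $K=h(K_*)$.} Passing to a cylinder of $K_*$ and rescaling, we may assume that $1\le4^a|h'|\le8$ on $[0,1]$, for some $a\in\Z$. The constants below depend on $h$.

For large $k$, split $K_*$ into its $2^{-a}\rho_k^{-1/2}$ cylinders $I$ of diameter $4^a\rho_k$. For any $y\in I$, the set $h(I)$ is within Hausdorff distance $C\rho_k\varpi(4^a\rho_k)\le C\delta_k$ of a translate of $4^ah'(y)\rho_kK_*$. By \eqref{nbhd},
\[\leb(P_k-h(I))\ge c\rho_k\leb\big(P(n_k,s_k)-4^ah'(y)K_*\big).\]
The sets $P_k-h(I)$ have bounded overlap, since they have diameter $O(\rho_k)$ and the $h(I)$ are $\rho_k$-separated. So, with $\mu$ the natural probability on $K_*$,
\[q_k\leb(P_k-h(K_*))\ge c\,w_k\int\leb\big(P(n_k,s_k)-4^ah'(y)K_*\big)\,d\mu(y).\]
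By Lemma \ref{gap}, the terms with $n_k=n$ add up to at least $c$ for every large $n\in\mathcal N$. So the series \eqref{nec} diverges.
\end{proof}

\subsection{What remains open}

The set $K_*$ is special: $K_*+\frac12K_*$ is an interval, and this is the origin of the logarithm in Theorem \ref{BVt}. For an unperturbed regular Cantor set, we have shown that $(\mathcal R_{1-d})$ is necessary for nesting at a positive measure set of scales, and that $(\mathcal C_{1-d})$ on a Cantor subset of positive measure is sufficient. We do not know the answer to the following.

\begin{ques}
Let $K$ be a $C^2$-regular Cantor set of dimension $d$ which is not smoothly conjugate to an affine one. If $\tilde K$ satisfies $(\mathcal R_{1-d})$, is $\lambda K$ nested in $\tilde K$ for a positive measure set of $\lambda$?
\end{ques}

\begin{thebibliography}{GLW}
\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.
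\bibitem[BM]{BM} P. Berger and C. G. Moreira, \emph{Nested Cantor sets}, arXiv:1303.0971.
\bibitem[BPP]{BPP} I. Benjamini, R. Pemantle and Y. Peres, \emph{Martin capacity for Markov chains}, Ann. Probab. 23 (1995).
\bibitem[BV]{BV} M. Bateman and A. Volberg, \emph{An estimate from below for the Buffon needle probability of the four-corner Cantor set}, Math. Res. Lett. 17 (2010).
\bibitem[CDD]{CDD} A. Chang, D. D\c{a}browski and G. Del Nin, \emph{Favard length of non-homogeneous random disc-like Cantor sets}, arXiv:2609.33557.
\bibitem[Fa]{Fa} K. Falconer, \emph{Techniques in fractal geometry}, Wiley, 1997.
\bibitem[GLW]{GLW} J. Gallagher, C.-K. Lai and E. Weber, \emph{On a topological Erd\H{o}s similarity problem}, Bull. Lond. Math. Soc. 55 (2023).
\bibitem[HM]{HM} D. P. Hewett and A. Moiola, \emph{On the maximal Sobolev regularity of distributions supported by subsets of Euclidean space}, arXiv:1507.02698.
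\bibitem[HSY]{HSY} B. Hunt, T. Sauer and J. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem[Kat]{Ka} N. M. Katz, \emph{An estimate for character sums}, J. Amer. Math. Soc. 2 (1989).
\bibitem[Ka1]{Kau} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968).
\bibitem[Ka2]{Kau2} R. Kaufman, \emph{On the theorem of Jarn\'{\i}k and Besicovitch}, Acta Arith. 39 (1981).
\bibitem[Ko]{Ko} M. N. Kolountzakis, \emph{Sets of full measure avoiding Cantor sets}, arXiv:2209.10823.
\bibitem[La]{La} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.
\bibitem[LCZ]{LCZ} H. Liu, Y. Chen and A. Zhang, \emph{Planar Kakeya averages and restricted Radon transforms with general direction measures}, arXiv:2612.50613.
\bibitem[Ly]{Ly} R. Lyons, \emph{Random walks, capacity and percolation on trees}, Ann. Probab. 20 (1992).
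\bibitem[MU]{MU} C. Marshall and I. Uriarte-Tuero, \emph{The Favard length of the four-corner Cantor set}, arXiv:2612.32861.
\bibitem[PS]{PS} Y. Peres and B. Solomyak, \emph{How likely is Buffon's needle to fall near a planar Cantor set?}, Pacific J. Math. 204 (2002).
\bibitem[PT]{PT} J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge University Press, 1993.
\bibitem[SY]{SY} P. Shmerkin and A. Yavicoli, \emph{Full measure universality for Cantor sets}, arXiv:2503.21079.
\end{thebibliography}
\end{document}
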